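\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The wired minimal spanning forest on\\ the Poisson-weighted infinite tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nachmias and Tang proved that the root component of the wired minimal spanning forest (WMSF) on the Poisson-weighted infinite tree (PWIT) almost surely has spectral dimension $3/2$, typical displacement exponent $1/4$ and cubic volume growth, each with polylogarithmic corrections. We give a short, self-contained proof of these results. It rests on a first moment count of paths, which shows that every long path from the root in the forest meets a trifurcation point of slightly supercritical percolation.
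\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Give the edges of the complete graph i.i.d.\ continuous weights and look at its minimal spanning tree from a typical vertex. As the graph grows, the view converges to an infinite random tree $M$, the root component of the \emph{wired minimal spanning forest} on the \emph{Poisson-weighted infinite tree} \cite{AS,AB,NT}.

Jackson and Read \cite{JR} predicted cubic volume growth from a calculation on the Bethe lattice. Addario-Berry \cite{AB} proved it for $M$, up to subpolynomial factors, and predicted the exponents of the random walk on $M$. Nachmias and Tang \cite{NT} reduced the volume corrections to powers of the logarithm and established the predicted exponents. Since then, Angel and S\'enizergues \cite{AnS} have constructed the scaling limit of $M$, and Makowiec \cite{Mak} has found the asymptotic mean volume of its balls together with an exponential upper tail.

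To our knowledge, \cite{NT} contains the only previous proof of the random walk estimates. That proof describes $M$ as an invasion percolation cluster, split into ponds, on which further trees are grown by a Poisson Galton--Watson aggregation process. It takes the structure and tail estimates of the ponds from \cite{AGK,AB}, bounds the height and two moments of the aggregated trees, and then applies the heat kernel estimates of Kumagai and Misumi \cite{KM}. The results of \cite{Mak} can replace the proof of the volume upper bound. The two longer parts, the lower bounds on volume and on resistance, remain.

In this paper we prove the main results of \cite{NT} directly from the definition of the forest, with none of these tools. Apart from elementary probability, we use only the Mecke equation for Poisson processes and the equation for the survival probability of a Galton--Watson tree. Both are stated where they are needed.

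\subsection{The WMSF on the PWIT}

Let $U$ be the tree with root $\emptyset$ in which every vertex has a countably infinite set of children. Independently for each vertex, label the edges to its children by the points of a unit rate Poisson process on $(0,\infty)$, and let $W(e)$ be the label, or weight, of $e$. This weighted tree is the {\bf PWIT}. Almost surely its weights are distinct, and each vertex meets only finitely many edges of weight below any given number.

All paths in this paper are simple, and a \emph{ray} is a one-sided infinite path. Since $U$ has no cycles, the definition of the {\bf WMSF} \cite{LPS,NT} reads as follows: an edge is absent from the forest exactly when it is the heaviest edge of some bi-infinite path in $U$. We write $M$ for the component of $\emptyset$ in the WMSF and $d$ for the unweighted graph distance, and we set
\[
B(r)=\{v\in M: d(\emptyset,v)\le r\},\qquad S(r)=\{v\in M: d(\emptyset,v)=r\}.
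\]

\subsection{Main results}

Given $M$, let $(Y_n)_{n\ge0}$ be simple random walk on $M$, with law $P^{\emptyset}$ when started at the root, and put $p_n(\emptyset,x)=P^{\emptyset}[Y_n=x]/\deg(x)$. The following are Theorems 1.1, 1.2 and the volume growth theorem of \cite{NT}, with explicit or smaller powers of the logarithm.

\begin{theorem}\label{thm:spectral}
Almost surely there is $C_1=C_1(M)\in[1,\infty)$ such that for every $n\ge2$,
\[
C_1^{-1}(\log n)^{-17}\,n^{-3/4}\le p_{2n}(\emptyset,\emptyset)\le C_1(\log n)^{2}\,n^{-3/4}.
\]
In particular, the spectral dimension $-2\lim_n \log p_{2n}(\emptyset,\emptyset)/\log n$ of $M$ equals $3/2$.
\end{theorem}

\begin{theorem}\label{thm:displacement}
Almost surely there is $C_2=C_2(M)\in[1,\infty)$ such that for every $n\ge2$,
\[
P^{\emptyset}\Big[(\log n)^{-2}\,n^{1/4}\le d(\emptyset,Y_n)\le(\log n)^{5}\,n^{1/4}\Big]\ge1-\frac{C_2}{\log n}.
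\]
\end{theorem}

\begin{theorem}\label{thm:volume}
Almost surely
\[
\limsup_{r\to\infty}\frac{|B(r)|}{r^3(\log r)^{2}}<\infty
\qquad\text{and}\qquad
\liminf_{r\to\infty}\frac{|B(r)|}{r^3/(\log r)^{5}}>0.
\]
\end{theorem}

\begin{remark}
In \cite{NT} both powers in Theorem \ref{thm:volume} are $18$. An upper bound sharper than ours is given in \cite{Mak}. We have chosen the powers to keep the arithmetic simple.
\end{remark}

\subsection{Outline of the paper}

Fix a distance $n$, and call an edge open if its weight is at most roughly $1+y/2$, where $y=10(\log n)/n$. A \emph{trifurcation} is a vertex at which three edge-disjoint open rays start. The proof has four steps.
\begin{enumerate}
\item[(a)] The expected number of paths of length $n$ from the root in $M$ is bounded by an explicit function of i.i.d.\ exponential variables (Section \ref{sec:prelim}). Lack of memory then shows that this number is $O(n^2)$, and that with high probability each such path contains a trifurcation (Sections \ref{sec:upper} and \ref{sec:trif}).
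\item[(b)] Trifurcations have density at most $y^3$. Since a typical vertex has one within distance $n$, balls of radius $2n$ must typically have volume at least of order $y^{-3}$ (Section \ref{sec:lower}).
\item[(c)] All trifurcations in $M$ descend from a single vertex, which is typically at distance at least of order $1/y$ from the root. So all paths of length $n$ from the root share a long initial segment (Section \ref{sec:resistance}).
\item[(d)] On a tree with these properties, counting edge crossings gives the random walk estimates (Section \ref{sec:walk}).
\end{enumerate}

Several of the ingredients have earlier sources. The plan of combining volume bounds with a long segment of cut edges is that of \cite{NT}, within the volume and resistance method of \cite{BCK,BK,KM}. The path count in (a) is a version on the PWIT of the product formula which Makowiec \cite{Mak} obtained as a limit from the complete graph. He too analyses it by conditioning on the smallest variable; see also \cite{JR}. Trifurcations come from Burton and Keane \cite{BuK}, and mass transport relates sparse coverings to volume growth in work of Baccelli, Haji-Mirsadeghi and Khezeli \cite{BHK}. What we add is the exponential parametrization, which makes the count elementary, and the use of near-critical trifurcations to get both lower bounds from that count.

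The letters $c$ and $C$ stand for positive finite constants whose values may change between occurrences. They are absolute until Section \ref{sec:walk}, where they may depend on $M$. Every vertex counts as its own ancestor and descendant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Percolation on the PWIT}

For $y>0$ let $f(y)=y/(1-e^{-y})$. Since $1/f(y)=\int_0^1e^{-sy}\,ds$, the function $f$ increases from $1$ to $\infty$, and Jensen's inequality gives
\begin{equation}\label{eq:f}
f(y)\le e^{y/2}.
\end{equation}
An edge $e$ is \emph{$y$-open} if $W(e)\le f(y)$, and a path is $y$-open if all its edges are. For $v\in U$, let $\kappa_y(v)$ be the number of edges at $v$ that are the first edge of a $y$-open ray from $v$. These rays are in $U$ and need not lie in the forest. For a rooted weighted tree $T$, let $\kappa_y(T)$ be the same quantity computed in $T$ at its root, and set
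\[
X(T)=\inf\{y>0:\kappa_y(T)\ge1\}.
\]

\begin{lemma}\label{lem:poisson}
If $T$ is a PWIT, then $\kappa_y(T)$ is Poisson with mean $y$. Consequently $X(T)$ is exponential with mean one, and $\P[\kappa_y(T)\ge j]\le y^j/j!$ for all $j\ge1$.
\end{lemma}

\begin{proof}
The $y$-open cluster of the root is a Galton--Watson tree with Poisson offspring of mean $f(y)>1$. The probability $\theta$ that it contains a ray is the unique positive solution of $1-\theta=e^{-f(y)\theta}$ (see \cite[Section 5.1]{LP}), so $\theta=1-e^{-y}$. By thinning, $\kappa_y(T)$ is Poisson with mean $f(y)\theta=y$. Hence $\P[\kappa_y(T)=0]=e^{-y}$ and $\E\binom{\kappa_y(T)}{j}=y^j/j!$, which give the other two claims.
\end{proof}

The next lemma is the only place where we use the rule for deleting edges.

\begin{lemma}\label{lem:forest}
Almost surely the following hold.
\begin{enumerate}
\item[(a)] The tree $M$ is infinite.
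\item[(b)] Let $y>0$ and let $\pi$ be a path in $M$ between two distinct vertices. If each endpoint of $\pi$ is the start of a $y$-open ray using no edge of $\pi$, then $\pi$ is $y$-open.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $M$ were finite, there would be a lightest edge $e$ with exactly one endpoint in $M$. A bi-infinite path through $e$ contains a second edge with exactly one endpoint in $M$, and that edge is heavier. So $e$ would belong to the WMSF, which is impossible because $M$ is a component.

(b) As $U$ is a tree, $\pi$ and the two rays form a bi-infinite path. If the heaviest edge of $\pi$ were not $y$-open, it would be the heaviest edge of this bi-infinite path, and so would not belong to $M$.
\end{proof}

\subsection{Counting paths}

Let $v$ be a vertex in generation $n$ of $U$, and let $\emptyset=v_0,\dots,v_n=v$ be the path to it. Write $w_i^v$ for the weight of the edge $v_{i-1}v_i$. Removing the $n$ edges of this path leaves weighted trees $T_0^v,\dots,T_n^v$ rooted at $v_0,\dots,v_n$, which we consider up to isomorphism.

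From now on, $T_0,T_1,\dots$ are independent PWITs and $X_i=X(T_i)$. Thus the $X_i$ are i.i.d.\ exponential variables of mean one.

The Mecke equation \cite[Chapter 4]{LaP} says that a Poisson process $\eta$ with $\sigma$-finite intensity $\mu$ satisfies $\E\sum_{x\in\eta}h(x,\eta-\delta_x)=\int\E\, h(x,\eta)\,\mu(dx)$ for all measurable $h\ge0$. The children of $\emptyset$, each recorded as the pair (edge weight, subtree of descendants), form a Poisson process whose intensity is the product of Lebesgue measure and the law of the PWIT. Applying the Mecke equation at $v_0,\dots,v_{n-1}$ in turn gives, for measurable $h\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{v\in U:\,d(\emptyset,v)=n}h(w_1^v,\dots,w_n^v,T_0^v,\dots,T_n^v)
=\int_{(0,\infty)^n}\E\,h(w_1,\dots,w_n,T_0,\dots,T_n)\,dw.
\end{equation}

The measure on the right is invariant under reversing the path. Summing over $n$, we recover the well-known \emph{mass-transport principle} for the PWIT \cite{AS,AL}: if $\phi(u,v)\ge0$ is a measurable function of the isomorphism class of $(U,W,u,v)$, then
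\begin{equation}\label{eq:mtp}
\E\sum_{v\in U}\phi(\emptyset,v)=\E\sum_{u\in U}\phi(u,\emptyset).
\end{equation}

To count only the paths that lie in $M$, define for $n\ge0$ and $x_0,\dots,x_n\ge0$
\[
F(x_0,\dots,x_n)=\exp\Big(\frac12\sum_{i=1}^n\max\Big\{\min_{j<i}x_j,\ \min_{k\ge i}x_k\Big\}\Big).
\]
This function is nondecreasing in each variable, and
\begin{equation}\label{eq:shift}
F(x_0+y,\dots,x_n+y)=e^{ny/2}F(x_0,\dots,x_n).
\end{equation}

\begin{lemma}\label{lem:count}
For every $n\ge0$ and every measurable $h\ge0$,
\[
\E\sum_{v\in S(n)}h(T_0^v,\dots,T_n^v)\le\E\big[F(X_0,\dots,X_n)\,h(T_0,\dots,T_n)\big].
\]
\end{lemma}

\begin{proof}
Let $v\in S(n)$ and $0\le j<i\le k\le n$. If $y>\max\{X(T_j^v),X(T_k^v)\}$, then the path from $v_j$ to $v_k$ is $y$-open by Lemma \ref{lem:forest}(b), so $w_i^v\le e^{y/2}$ by \eqref{eq:f}. Take the infimum over $y$, $j$ and $k$. This confines $(w_1^v,\dots,w_n^v)$ to a box which depends only on $T_0^v,\dots,T_n^v$ and has volume $F(X(T_0^v),\dots,X(T_n^v))$. Now integrate over this box in \eqref{eq:mecke}.
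\end{proof}

\section{Volume growth}\label{sec:volume}

\subsection{The upper bound}\label{sec:upper}

\begin{lemma}\label{lem:F}
For every $n\ge0$,
\[
\E F(X_0,\dots,X_{n-1},0)=n+1
\quad\text{and}\quad
\E F(X_0,\dots,X_n)=\frac{(n+1)(n+3)}{3}\le(n+1)^2.
\]
\end{lemma}

\begin{proof}
We use lack of memory in the following form. The minimum $Z$ of $m$ independent mean one exponentials is exponential with rate $m$, and is attained at a uniformly distributed index $J$ independent of $Z$. Given $Z$ and $J$, the amounts by which the other variables exceed $Z$ are independent mean one exponentials.

Let $b_n=\E F(X_0,\dots,X_{n-1},0)=\E\exp(\frac12\sum_{i=1}^n\min_{j<i}X_j)$, so that $b_0=1$. For $n\ge1$, apply the above to $X_0,\dots,X_{n-1}$. We have $\E e^{nZ/2}=2$ and
\[
\sum_{i=1}^n\min_{j<i}X_j=nZ+\sum_{i=1}^{J}\min_{j<i}(X_j-Z).
\]
Hence $b_n=\frac2n\sum_{k=0}^{n-1}b_k$, and $b_n=n+1$ by induction.

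Next apply it to $X_0,\dots,X_n$, for which $\E e^{nZ/2}=2(n+1)/(n+2)$. Subtract $Z$ from all the variables using \eqref{eq:shift}. When $x_k=0$ we have the factorization
\[
F(x_0,\dots,x_n)=F(x_0,\dots,x_{k-1},0)\,F(x_n,\dots,x_{k+1},0).
\]
Therefore
\[
\E F(X_0,\dots,X_n)=\frac{2}{n+2}\sum_{k=0}^nb_kb_{n-k}=\frac2{n+2}\binom{n+3}{3}=\frac{(n+1)(n+3)}3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:volume}]
Lemma \ref{lem:count} with $h=1$ and Lemma \ref{lem:F} give $\E|S(n)|\le(n+1)^2$, and so $\E|B(n)|\le(n+1)^3$. By Markov's inequality, for $n\ge2$,
\[
\P\big[|B(n)|>n^3(\log n)^2\big]\le\frac{C}{(\log n)^2}.
\]
This is summable along $n=2^j$. The Borel--Cantelli lemma and the monotonicity of $|B(r)|$ complete the proof.
\end{proof}

In particular $M$ is almost surely locally finite. As it is also infinite, every $S(n)$ is nonempty.

\subsection{Long paths contain trifurcations}\label{sec:trif}

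Call $v$ a \emph{$y$-trifurcation} if $\kappa_y(v)\ge3$. For $n\ge2$ put
\[
y_n=\frac{10\log n}{n},
\]
and let $G_n$ be the event that for every $v\in S(n)$ the path from $\emptyset$ to $v$ contains a $y_n$-trifurcation. The lower bounds on volume and on resistance both come from the following estimate.

\begin{proposition}\label{prop:trif}
For all $n\ge2$ we have $\P[G_n^c]\le C/n$.
\end{proposition}

\begin{proof}
Write $y=y_n$ and let $v\in S(n)$. Suppose that $X(T_i^v)$, $X(T_j^v)$ and $X(T_k^v)$ are all less than $y$ for some $i<j<k$. By Lemma \ref{lem:forest}(b) the path from $v_i$ to $v_k$ is $y$-open. So $v_j$ is a $y$-trifurcation, with rays going to infinity in $T_i^v$, $T_j^v$ and $T_k^v$.

Thus on $G_n^c$ there are $v\in S(n)$ and a set $I\subset\{0,\dots,n\}$ of size $n-1$ such that $X(T_i^v)\ge y$ for all $i\in I$. By Lemma \ref{lem:count},
\[
\P[G_n^c]\le\sum_{|I|=n-1}\E\big[F(X_0,\dots,X_n)\,\one\{X_i\ge y\text{ for all }i\in I\}\big].
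\]
The event in the indicator has probability $e^{-(n-1)y}$. Conditioning on it has the effect, in law, of adding $y$ to each $X_i$ with $i\in I$. By monotonicity and \eqref{eq:shift}, this multiplies $F$ by at most $e^{ny/2}$. Lemma \ref{lem:F} now gives
\[
\P[G_n^c]\le\binom{n+1}{2}e^{-(n-1)y}\,e^{ny/2}\,(n+1)^2\le(n+1)^4\,e^{y}\,n^{-5}\le\frac Cn.\qedhere
\]
\end{proof}

\subsection{The lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:volume}]
Fix $n\ge2$ and let $m=n^3/(\log n)^5$. For $u\in U$, write $B(u,r)$ for the ball of radius $r$ about $u$ in its component of the WMSF. Define
\[
\phi(u,v)=\one\big\{v\text{ is a $y_n$-trifurcation},\ v\in B(u,n),\ |B(u,2n)|\le m\big\}.
\]
If $G_n$ occurs and $|B(2n)|\le m$, then $\sum_v\phi(\emptyset,v)\ge1$, since $S(n)$ is nonempty.

On the other hand, $\sum_u\phi(u,\emptyset)$ vanishes unless $\emptyset$ is a $y_n$-trifurcation, and it never exceeds $m$. Indeed, only vertices of $B(n)$ contribute to it, and if some $u$ contributes then $|B(n)|\le|B(u,2n)|\le m$. By \eqref{eq:mtp}, Lemma \ref{lem:poisson} and Proposition \ref{prop:trif},
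\[
\P\big[|B(2n)|\le m\big]\le\P[G_n^c]+m\,\P[\kappa_{y_n}(\emptyset)\ge3]\le\frac Cn+\frac{m\,y_n^3}{6}\le\frac{C}{(\log n)^2}.
\]
We conclude as before, by Borel--Cantelli along $n=2^j$ and monotonicity.
\end{proof}

\section{Effective resistance}\label{sec:resistance}

Let $L(n)$ be the distance from $\emptyset$ to the last common ancestor of the vertices of $S(n)$. It is nondecreasing in $n$. Each of the $L(n)$ edges leading to this ancestor separates $\emptyset$ from $S(n)$, so $L(n)$ is a lower bound for the effective resistance between them. We shall work with $L(n)$ itself.

\begin{proposition}\label{prop:L}
Almost surely $\displaystyle\liminf_{n\to\infty}\frac{L(n)}{n/(\log n)^2}>0$.
\end{proposition}

For $y>0$ let $K_y=\{v\in M:\kappa_y(v)\ge2\}$. This is the set of vertices of $M$ that lie on a bi-infinite $y$-open path of $U$. If it is empty, we set $d(\emptyset,K_y)=\infty$.

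\begin{lemma}\label{lem:core}
The set $K_y$ is almost surely connected, and $\P[d(\emptyset,K_y)<\ell]\le\ell^2y^2$ for every integer $\ell\ge1$.
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{prop:L}]
On $G_n$, every vertex of $S(n)$ has an ancestor in $K_{y_n}$. Since $K_{y_n}$ is connected, all its vertices descend from the one closest to the root. Hence $L(n)\ge d(\emptyset,K_{y_n})$ on $G_n$. With $\ell=\lceil n/(\log n)^2\rceil$, Proposition \ref{prop:trif} and Lemma \ref{lem:core} give
\[
\P[L(n)<\ell]\le\frac Cn+\ell^2y_n^2\le\frac{C}{(\log n)^2}.
\]
Borel--Cantelli along $n=2^j$ and the monotonicity of $L$ finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Let $\pi$ be the path in $M$ between two distinct vertices of $K_y$. Each endpoint starts two $y$-open rays with different first edges, and at least one of the two uses no edge of $\pi$. By Lemma \ref{lem:forest}(b), $\pi$ is part of a bi-infinite $y$-open path. So all its vertices are in $K_y$, and $K_y$ is connected.

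Suppose that $d(\emptyset,K_y)=k$ and let $v\in K_y\cap S(k)$. A bi-infinite $y$-open path through $v$ cannot visit the parent of $v$, since the parent would then be in $K_y$. Hence $\kappa_y(T_k^v)\ge2$, and Lemma \ref{lem:count} gives
\[
\P[d(\emptyset,K_y)=k]\le\E\big[F(X_0,\dots,X_k)\,\one\{\kappa_y(T_k)\ge2\}\big].
\]
When $\kappa_y(T_k)\ge2$ we have $X_k\le y$, so $F(X_0,\dots,X_k)\le e^{ky/2}F(X_0,\dots,X_{k-1},0)$ by monotonicity and \eqref{eq:shift}. The last expression is independent of $T_k$. By Lemmas \ref{lem:poisson} and \ref{lem:F},
\[
\P[d(\emptyset,K_y)=k]\le e^{ky/2}(k+1)\frac{y^2}{2}.
\]
We may assume that $\ell y\le1$, as otherwise there is nothing to prove. The right side is then at most $\ell y^2$ for each $k<\ell$, and we sum over $k$.
\end{proof}

\section{Spectral and diffusive properties of $M$}\label{sec:walk}

The remaining step is deterministic. In the next lemma $B$, $L$, $Y_n$ and $p_n$ are defined for an arbitrary rooted tree in the same way as for $M$.

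\begin{lemma}\label{lem:walk}
Consider an infinite, locally finite tree with root $\emptyset$, and put
\[
H(n)=\min_{r\ge1}\Big(r+\frac{2n}{|B(r)|}\Big).
\]
Then for all integers $n,r\ge1$,
\begin{enumerate}
\item[(a)] $n\,p_{2n}(\emptyset,\emptyset)\le H(n)$;
\item[(b)] $L(r)\,P^{\emptyset}[d(\emptyset,Y_n)\ge r]\le H(n)$;
\item[(c)] $P^{\emptyset}[d(\emptyset,Y_n)<r]^2\le2\,|B(r)|\,p_{2n}(\emptyset,\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:spectral} and \ref{thm:displacement}]
By Theorem \ref{thm:volume} and Proposition \ref{prop:L}, almost surely for all large $r$,
\[
\frac{c\,r^3}{(\log r)^5}\le|B(r)|\le Cr^3(\log r)^2
\qquad\text{and}\qquad
L(r)\ge\frac{c\,r}{(\log r)^2}.
\]
Fix such a tree $M$. It suffices to treat large $n$. Indeed $0<p_{2n}(\emptyset,\emptyset)\le1$, and Theorem \ref{thm:displacement} is trivial when $\log n\le C_2$, so finitely many values of $n$ can be absorbed into $C_1$ and $C_2$.

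For $a\in\{-2,2,5\}$ let $r_a=\lceil n^{1/4}(\log n)^a\rceil$, and note that $\log r_a$ is of order $\log n$. Taking $r=r_2$ shows that $H(n)\le Cn^{1/4}(\log n)^2$. So (a) gives
\[
p_{2n}(\emptyset,\emptyset)\le Cn^{-3/4}(\log n)^2,
\]
which is the upper bound in Theorem \ref{thm:spectral}. Next, (b) and (c) give
\begin{align*}
P^{\emptyset}[d(\emptyset,Y_n)\ge r_5]&\le\frac{Cn^{1/4}(\log n)^2}{n^{1/4}(\log n)^3}=\frac{C}{\log n},\\
P^{\emptyset}[d(\emptyset,Y_n)<r_{-2}]^2&\le Cn^{3/4}(\log n)^{-4}\cdot n^{-3/4}(\log n)^2=\frac{C}{(\log n)^2}.
\end{align*}
These two bounds prove Theorem \ref{thm:displacement}. The first also shows that $P^{\emptyset}[d(\emptyset,Y_n)<r_5]\ge1/2$ for large $n$. By (c) again,
\[
p_{2n}(\emptyset,\emptyset)\ge\frac1{8|B(r_5)|}\ge c\,n^{-3/4}(\log n)^{-17}.\qedhere
\]
\end{proof}

It remains to prove the lemma. Parts (a) and (c) are standard in nature; compare \cite{BCK,KM}, and see \cite{DJW} for a generating function form of (a). We use a finite time version of the interpretation of electrical current as a net number of edge crossings \cite[Chapter 2]{LP}.

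\begin{proof}[Proof of Lemma \ref{lem:walk}]
Let $g_n(x)=\sum_{k=0}^{n-1}p_k(\emptyset,x)$. For any neighbour $x'$ of $x$, this is the expected number of steps from $x$ to $x'$ among the first $n$ steps. Let $x'$ be a child of $x$. The number of steps from $x$ to $x'$ minus the number from $x'$ to $x$ is $1$ if $Y_n$ descends from $x'$, and $0$ otherwise. Thus
\begin{equation}\label{eq:cross}
g_n(x)-g_n(x')=P^{\emptyset}[Y_n\text{ is a descendant of }x'].
\end{equation}
Since $\sum_xg_n(x)\deg(x)=n$, some $x\in B(r)$ has $g_n(x)\le n/|B(r)|$. By \eqref{eq:cross}, $g_n$ drops by at most $1$ along each edge, so $g_n(\emptyset)\le r+n/|B(r)|$. This holds for all $n$ and $r$, whence
\begin{equation}\label{eq:green}
g_n(\emptyset)\le g_{2n}(\emptyset)\le H(n).
\end{equation}

(a) By reversibility,
\begin{equation}\label{eq:l2}
p_{2k}(\emptyset,\emptyset)=\sum_xp_k(\emptyset,x)^2\deg(x).
\end{equation}
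As $p_{k+1}(\emptyset,x)$ is the average of $p_k(\emptyset,\cdot)$ over the neighbours of $x$, Jensen's inequality shows that \eqref{eq:l2} is nonincreasing in $k$. Hence $n\,p_{2n}(\emptyset,\emptyset)\le g_{2n}(\emptyset)\le H(n)$.

(b) Let $z$ be the last common ancestor of $S(r)$. If $d(\emptyset,Y_n)\ge r$, then $Y_n$ descends from $z$, and so from every ancestor of $z$. Summing \eqref{eq:cross} over the $L(r)$ edges from $\emptyset$ to $z$ gives
\[
L(r)\,P^{\emptyset}[d(\emptyset,Y_n)\ge r]\le g_n(\emptyset)-g_n(z)\le H(n),
\]
where the last step is \eqref{eq:green}.

(c) By the Cauchy--Schwarz inequality and \eqref{eq:l2},
\[
P^{\emptyset}[d(\emptyset,Y_n)<r]^2=\Big(\sum_{x\in B(r-1)}p_n(\emptyset,x)\deg(x)\Big)^2\le p_{2n}(\emptyset,\emptyset)\sum_{x\in B(r-1)}\deg(x).
\]
Every edge meeting $B(r-1)$ belongs to the tree $B(r)$, so the last sum is at most $2|B(r)|$.
\end{proof}

\end{document}
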